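\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}

\title{\bf Discrete Truthful Heterogeneous Two-Facility Location:\\ A Tight Bound for Trees and a Bound Below 2 for All Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of placing two different facilities at distinct nodes of a graph, when agents occupy known distinct nodes and privately know which facilities they approve. Each agent pays her total distance from the facilities she approves, and the objective is the social cost. On the line, the optimal approximation ratio of deterministic strategyproof mechanisms was recently shown to be $4/3$. Beyond the line it was only known to lie between $3/2$ and $2$, even for trees. We close this gap for trees with a mechanism of ratio $3/2$. We also show that $2$ is not the optimal ratio for general graphs: we achieve $1.99$ on every connected graph, and $43/22+O(1/n)$ when there are $n$ agents.
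\end{abstract}

\section{Introduction}
In truthful facility location, a planner must decide where to build, the information needed for a good decision is held by the future users, and no payments are available to elicit it. Following \citet{PT}, one looks for mechanisms under which lying never helps and whose cost is within a small factor of the optimum; see \citep{survey} for a survey.

\citet{SV} introduced a discrete version with two \emph{heterogeneous} facilities. The agents sit at publicly known nodes of a line, and each of them privately approves some of the facilities. If the facilities could share a node, placing each at a median of its supporters would be both optimal and strategyproof. The difficulty is that they must be placed at different nodes, so an agent may misreport her interest in one facility in order to clear a node for the other.

For deterministic mechanisms and the social cost, Serafino and Ventre proved an upper bound of $n-1$. \citet{KVZ} reduced it to $17/4$ and proved a lower bound of $4/3$. Recently, \citet{KV} showed that $4/3$ is the right answer for the line, and extended the model to connected graphs. There they proved an upper bound of $2$, and a lower bound of $3/2$ that already holds on the tree $K_{1,3}$.

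\subsection{Our contribution}
Our first result is a strategyproof mechanism with approximation ratio $3/2$ for all trees and all numbers of agents (Theorem~\ref{thm:trees}). This is best possible. The previous upper bounds of $4/3$ and $2$ are built on reserving a fixed set of nodes for each facility. On large stars this cannot give a ratio bounded away from $2$, since both facilities may need the center. We let the reports decide which facility gives way. If some edge has more than a quarter of the agents on each side, facility $2$ always goes to a median of its supporters, and facility $1$ may step away from it across one such edge. Otherwise, only one node can be contested, and a vote allocates it. In both cases, the proof of strategyproofness rests on the same balance: an agent whose approval of facility $2$ pushes facility $1$ one step away from her also pulls facility $2$ at least one step closer.

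Our second result is that every connected graph admits a strategyproof mechanism with ratio at most $1.99$, and at most $43/22+O(1/n)$, where $43/22<1.955$ (Theorem~\ref{thm:general}). If one node is adjacent to most agents, we again hold a vote on it. Otherwise, for large $n$, we grow the reserved sets from two nodes that together are adjacent to as many agents as possible. The numerical gain is small, and we do not determine the optimal ratio for general graphs. Table~\ref{tab} summarizes the bounds. All our mechanisms run in polynomial time.

\begin{table}[h]
\centering
\begin{tabular}{l|cc}
 & Lower bound & Upper bound\\ \hline
Line & $4/3$ \citep{KVZ} & $4/3$ \citep{KV}\\
Trees & $3/2$ \citep{KV} & $\mathbf{3/2}$ \ ($2$)\\
Connected graphs & $3/2$ \citep{KV} & $\mathbf{1.99}$ \ ($2$)\\ \hline
\end{tabular}
\caption{Deterministic strategyproof mechanisms for the social cost. Our bounds are in bold, and the previous best bounds, from \citep{KV}, are in parentheses.}
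\label{tab}
\end{table}

\subsection{Related work}
The closest work is \citep{KV}, from which we borrow two ideas. The first is to use medians restricted to fixed disjoint domains, together with their monotonicity. The second is to take as one domain a maximal independent set that is built first among the occupied nodes; Lemma~\ref{lem:small} refines this construction. Our mechanism for three agents adapts \textsc{Priority-Dictatorship} of \citep{KVZ} to arbitrary graphs. We also use the averaging argument behind random dictatorship \citep{AFPT}.

Strategyproof location of a single facility with private positions has been studied on networks \citep{SchV}, on discrete lines and cycles \citep{DFMN}, and on discrete trees \citep{FM}. Two facilities at distinct candidate locations are considered in \citep{KVZ2,KV2}. In that model the positions are private and the preferences are known, so the incentives differ from ours.

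\section{Preliminaries}
An instance consists of a connected unweighted graph with node set $V$ and distance $d$, and a set $N$ of $n\ge2$ agents at distinct known nodes. We identify each agent with her node. As in \citep{KVZ,KV}, every agent has a private \emph{non-empty} set of approved facilities. We write $S=N_1$ and $T=N_2$ for the sets of agents that approve facilities $1$ and $2$, so that $S\cup T=N$.

A \emph{feasible solution} is a pair of distinct nodes $(z_1,z_2)$. The cost of agent $i$ is the sum of $d(i,z_j)$ over the facilities $j$ she approves. With $D(X,v)=\sum_{i\in X}d(i,v)$, the \emph{social cost} is $\SC=D(S,z_1)+D(T,z_2)$, and $\SC^*$ is its minimum over feasible solutions. A deterministic mechanism maps the reports to a feasible solution. It is \emph{strategyproof} if no agent can ever lower her cost by changing only her own report. It has \emph{approximation ratio} at most $\rho$ if $\SC\le\rho\cdot\SC^*$ always holds.

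A \emph{median} of $X\subseteq N$ is a node that minimizes $D(X,\cdot)$, and $\mu(X)$ is the minimum value. Since agents occupy distinct nodes, $\mu(X)\ge|X|-1$. Let $\mu=\mu(S)+\mu(T)$; then $\SC^*\ge\mu\ge n-2$. The \emph{loss} of a solution is $\lambda=\SC-\mu$.

Fix a linear order on $V$. For non-empty $A\subseteq V$, let $m_A(X)$ be the first node that minimizes $D(X,\cdot)$ over $A$. A map $g$ from sets of agents to nodes is \emph{monotone} if $d(i,g(X\cup\{i\}))\le d(i,g(X))$ for all $X$ and $i\notin X$.

\begin{lemma}\label{lem:mono}
If $m_A(X\cup\{i\})\ne m_A(X)$, then the former is strictly closer to $i$. Hence $m_A$ is monotone, and it remains monotone if one fixed output node is replaced by a fixed neighbor of that node.
\end{lemma}
\begin{proof}
Let $v=m_A(X)$ and $v'=m_A(X\cup\{i\})$ be distinct. Then $D(X,v)\le D(X,v')$ and $D(X,v')+d(i,v')\le D(X,v)+d(i,v)$. One of these is strict because ties are broken by a fixed order, so $d(i,v')\le d(i,v)-1$. The replacement affects at most one of $v,v'$, and changes its distance from $i$ by at most $1$.
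\end{proof}

\begin{lemma}\label{lem:sp}
A mechanism in which $z_2$ depends only on $T$ is strategyproof if the following hold for every agent $i$.
\begin{itemize}
\item[(a)] Adding $i\in T$ to $S$ does not increase $d(i,z_1)$.
\item[(b)] Adding $i\in S$ to $T$ decreases $d(i,z_2)$ by some $\delta\ge0$, and increases $d(i,z_1)$ by an amount in $[0,\delta]$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix the other reports. Let $(a_1,a_2)$, $(b_1,b_2)$, $(c_1,c_2)$ be the distances of $i$ from the two facilities when she reports $\{1\}$, $\{2\}$, $\{1,2\}$, respectively. The assumptions give $a_1\le c_1\le b_1$, $b_2=c_2\le a_2$, and $c_1+c_2\le a_1+a_2$. They imply $c_1+c_2\le b_1+b_2$ as well, which covers all deviations.
\end{proof}

For a partition of $V$ into non-empty sets $A$ and $B$, the mechanism \textsc{Split}$(A,B)$ of \citep{KV} outputs $(m_A(S),m_B(T))$. It is strategyproof by the two lemmas. We will also use the following template twice.

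\begin{mechanism}[\textsc{Vote}]\label{mech:vote}
The parameters are adjacent nodes $h$ and $u$, a domain $A\ni h$, a set $W$ of agents that are strictly closer to $h$ than to $u$, a threshold $\theta$, and a monotone map $g$. Facility $2$ \emph{wins} if $|T\cap W|\ge\theta$.
\begin{itemize}
\item If facility $2$ does not win, output $(m_A(S),g(T))$.
\item If it wins, output $(m_A(S),h)$ when $m_A(S)\ne h$, and $(u,h)$ when $m_A(S)=h$.
\end{itemize}
\end{mechanism}

\begin{lemma}\label{lem:vote}
Suppose that \textsc{Vote} always outputs a feasible solution, and that $d(i,g(T))>d(i,h)$ whenever facility $2$ does not win with $T$ but wins with $T\cup\{i\}$. Then \textsc{Vote} is strategyproof.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:mono} gives condition (a) of Lemma~\ref{lem:sp}. Now add $i$ to $T$. If the result of the vote is unchanged, then $z_1$ is unchanged and $d(i,z_2)$ does not increase. Otherwise $i\in W$ and $d(i,z_2)$ drops by at least $1$. Facility $1$ either stays or moves from $h$ to $u$, which increases $d(i,z_1)$ by exactly $1$. So (b) holds.
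\end{proof}

\section{Instances with at most three agents}
We first deal with $n\le3$ on an arbitrary graph. Let $c,r$ be a closest pair of agents. If there is a third agent $\ell$, choose the names so that $d(c,\ell)\le d(r,\ell)$.

\begin{mechanism}[\textsc{Priority-Pair}]
If $c$ approves a single facility, place it at $c$; place the other facility at $r$ if $r$ approves it or $n=2$, and at $\ell$ otherwise. If $c$ approves both facilities, place at $r$ the lowest-numbered facility that $r$ approves, and the other one at $c$.
\end{mechanism}

\begin{theorem}\label{thm:three}
For $n\le3$, \textsc{Priority-Pair} is strategyproof and has approximation ratio at most $3/2$ on every connected graph.
\end{theorem}
\begin{proof}
The report of $\ell$ is ignored. Agent $c$ pays $0$ if she approves one facility. If she approves both, she pays $d(c,r)$, and no report gives her less. If $c$ reports a single facility, then $r$ cannot move that facility, and she gets the other one at her own node whenever she approves it. If $c$ reports both, the two nodes are fixed and $r$ gets an assignment that is best for her.

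Every facility with supporters is placed at one of them. This is a median unless the facility has three supporters, in which case it is at $c$ or $r$. Let $x=d(c,r)\le y=d(c,\ell)\le z=d(r,\ell)$. The triangle inequality gives $\mu(N)\ge(x+y+z)/2$ and $x+z\le3y$. Hence $D(N,c)\le D(N,r)=x+z\le\frac34(x+y+z)\le\frac32\mu(N)$.
\end{proof}

\section{A tight bound for trees}
In this section the graph is a tree and $n\ge4$. Deleting an edge leaves its two \emph{sides}, and deleting a node leaves the \emph{branches} at that node. For an edge $uv$, the difference $D(X,v)-D(X,u)$ is the number of agents of $X$ on the side of $u$ minus the number on the side of $v$. Consequently, $D(X,\cdot)$ is convex along paths and the medians of $X$ form a connected set. A node is a median if and only if no branch at it contains more than half of $X$. It is the only median if and only if every branch at it contains less than half of $X$.

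Root the tree at a median $h$ of $N$, and order the nodes by non-decreasing depth. Let $m^-(X)=m_V(X)$ be the first median of $X$ in this order, and $m^+(X)$ the last. Lemma~\ref{lem:mono} applies to $m^+$ by reversing the order.

\begin{lemma}\label{lem:tree}
\begin{itemize}
\item[(a)] If $m$ is a median of $X$ and $m'$ is a median of $X\cup\{i\}$, where $i\notin X$, then $m'$ lies on the path from $m$ to $i$.
\item[(b)] If $v\ne h$ is a median of both $S$ and $T$, then the subtree rooted at $v$ contains at least $n/3$ agents.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Consider an edge that separates $m$ from $m'$. The side of $m$ contains at least half of $X$. If it contained $i$, it would contain more than half of $X\cup\{i\}$, which is impossible. So $i$ is on the side of $m'$ for every such edge.

(b) Suppose the subtree contains $k$ agents. It contains at least half of each of $S$ and $T$, so each of them has at most $k$ agents outside it. Hence $n-k\le2k$.
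\end{proof}

Let $\kappa=\SC^*-\mu\ge0$, and note that $\kappa\ge1$ if $S$ and $T$ have the same unique median. A solution is $3/2$-approximate if and only if
\begin{equation}\label{eq:goal}
2\lambda-\mu\le3\kappa .
\end{equation}
Call an edge \emph{heavy} if each of its sides contains more than $n/4$ agents. The side containing $h$ always has at least $n/2$ agents, so the heavy edges, if there are any, form a subtree containing $h$. We choose the mechanism according to whether a heavy edge exists, which does not depend on the reports.

\subsection{Trees with a heavy edge}
Partition the nodes of the heavy subtree into stars with at least two nodes each. To do so, repeatedly remove the parent of a deepest remaining node together with its remaining children; if $h$ is left alone, add it as a leaf to the last star removed. Each star has a designated center. These stars, and the single nodes outside the heavy subtree, are called \emph{blocks}.

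\begin{mechanism}[\textsc{Step-Aside}]
Set $z_2=m^+(T)$, and let $Q$ be the block that contains $m^-(S)$.
\begin{itemize}
\item If $Q$ is a single node, set $z_1=m^-(S)$.
\item Otherwise, let $c$ be the center of $Q$ and $a=m_{Q\setminus\{c\}}(S)$. Let $z_1$ be the endpoint of the edge $ac$ that is on the side not containing $z_2$.
\end{itemize}
\end{mechanism}

If $m^-(S)$ is a leaf of the star $Q$, then $a=m^-(S)$, because the same order breaks ties in both. Thus, in the second case, $m^-(S)\in\{a,c\}$. In particular, $z_1$ is always within distance $1$ of $m^-(S)$.

\begin{theorem}\label{thm:heavy-sp}
\textsc{Step-Aside} outputs a feasible solution and is strategyproof.
\end{theorem}
\begin{proof}
If $Q$ is a star, the edge $ac$ separates the facilities. Otherwise, $z_1\ne h$ and its subtree contains at most $n/4$ agents, so $z_1\ne z_2$ by Lemma~\ref{lem:tree}(b). We now check the conditions of Lemma~\ref{lem:sp}.

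\medskip\noindent{\bf Agent $i$ is added to $S$.}
Let $m'$ be the new value of $m^-(S)$. Suppose $m'\notin Q$. By Lemma~\ref{lem:tree}(a) and the connectivity of $Q$, every node of $Q$ is at distance at least $d(i,m')+1$ from $i$. The new location of facility $1$ is at distance at most $d(i,m')+1$.

Suppose $m'\in Q$. Facility $1$ moves only if $Q$ is a star and the chosen leaf changes from $a$ to some $a'$. By Lemma~\ref{lem:mono}, $d(i,a')<d(i,a)$, and hence $d(i,a')<d(i,c)<d(i,a)$. The facility moves from $\{a,c\}$ to $\{a',c\}$, so it does not get farther from $i$.

\medskip\noindent{\bf Agent $i$ is added to $T$.}
By Lemma~\ref{lem:tree}(a), facility $2$ moves along the path towards $i$. The edge $ac$ does not change, so facility $1$ moves only if facility $2$ crosses $ac$. In that case facility $2$ gets at least one step closer to $i$, and facility $1$ crosses $ac$ in the opposite direction, getting exactly one step farther.
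\end{proof}

\begin{theorem}\label{thm:heavy}
The approximation ratio of \textsc{Step-Aside} is at most $3/2$.
\end{theorem}
\begin{proof}
Let $u=m^-(S)$ and $v=z_1$. If $u=v$, there is no loss. Otherwise $uv$ is a heavy edge and $z_2$ is on the side of $u$. Let $s,t$ be the numbers of agents of $S,T$ on the side of $u$, and $s',t'$ the numbers on the side of $v$. Then $\lambda=s-s'$ and $t\ge t'$. Let $k$ be the total number of agents on the side of $v$. Since $k>n/4$, we have $k\ge2$ and $s\le n-k\le3k-1$.

Take any median of $T$ on the side of $u$, and let $r$ be its distance from $u$. As agents occupy distinct nodes,
\begin{equation}\label{eq:mus}
\mu(S)\ge(s-1)+2s'-\one{v\in S},\qquad
\mu(T)\ge(t-1)+(2+r)t'-\one{v\in T}.
\end{equation}
Using $t\ge t'$, we get
\[
2\lambda-\mu\le s+2-\Big(4s'+(3+r)t'-\one{v\in S}-\one{v\in T}\Big).
\]
Every agent on the side of $v$ belongs to $S$ or $T$. She therefore contributes at least $3+\min\{r,1\}$ to the bracket, except that an agent at $v$ may contribute one unit less. Hence
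\begin{equation}\label{eq:heavy}
2\lambda-\mu\le s+3-(3+\min\{r,1\})\,k .
\end{equation}
The right-hand side is always at most $2$, and it is at most $0$ if $r\ge1$ or $s\le3k-3$.

We may thus assume that $u$ is the only median of $T$ on its side, so that $m^+(T)=u$, and that $s\ge3k-2\ge4$. Then $s>k$, so the side of $u$ contains most agents and $v$ is a child of $u$. Since $m^+(T)$ is a deepest median, $v$ is not a median of $T$. So $u$ is the unique median of $T$. If $u$ is also the unique median of $S$, then $\kappa\ge1$ and \eqref{eq:goal} holds.

Otherwise, some branch at $u$ contains exactly half of $S$. If it is the branch of $v$, then $\lambda=0$. If not, all but at most one of these $|S|/2$ agents are at distance at least $2$ from $u$, which improves the first bound in \eqref{eq:mus} by $|S|/2-1$. Thus $2\lambda-\mu\le s+4-3k-|S|/2$. This is at most $0$ if $|S|\ge6$, because $s\le3k-1$. The only other possibility is $|S|=s=4$, where it equals $6-3k\le0$.
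\end{proof}

\subsection{Trees without heavy edges}
Let $u$ be a neighbor of $h$ whose branch contains the largest number $k$ of agents. Then $1\le k\le n/4$.

\begin{mechanism}[\textsc{Tree-Vote}]
Run \textsc{Vote} on $h$ and $u$ with $A=V$ and $\theta=(n+1)/2$, where $W$ is the set of agents outside the branch of $u$. Let $g(T)=m^+(T)$ if $m^+(T)\ne h$, and $g(T)=u$ otherwise.
\end{mechanism}

If facility $2$ wins, then $|T|>n/2\ge2k$, so $h$ is the unique median of $T$. Thus, whatever the result of the vote, both facilities are at medians, except that one of them may be moved from $h$ to $u$.

\begin{theorem}\label{thm:light-sp}
\textsc{Tree-Vote} outputs a feasible solution and is strategyproof.
\end{theorem}
\begin{proof}
Feasibility is clear if facility $2$ wins. Otherwise $z_2\ne h$, and by Lemma~\ref{lem:tree}(b) a collision would require $m^+(T)=h$ and $m^-(S)=u$. Since $h$ precedes $u$, this gives $D(S,u)<D(S,h)$, and so $|S\cap W|<|S\setminus W|\le k$. Then $|T\cap W|\ge n-2k+1>n/2$, and facility $2$ wins after all.

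The map $g$ is monotone by Lemma~\ref{lem:mono}. Suppose that adding $i$ to $T$ makes facility $2$ win. Then $i\in W$ and $h$ is a median of $T\cup\{i\}$, so $h$ lies on the path from $m^+(T)$ to $i$. Whether or not $m^+(T)=h$, we get $d(i,g(T))>d(i,h)$, and Lemma~\ref{lem:vote} applies.
\end{proof}

\begin{theorem}\label{thm:light}
The approximation ratio of \textsc{Tree-Vote} is at most $3/2$.
\end{theorem}
\begin{proof}
We verify \eqref{eq:goal} in the two cases where a facility is moved. In both, $h$ is the unique median of $T$.

\medskip\noindent{\bf Facility $2$ does not win and $m^+(T)=h$.}
Here $\lambda=|T\cap W|-|T\setminus W|\le n/2$. Since $\mu\ge n-2$, we are done if $T\setminus W\ne\varnothing$. We are also done if $h$ is the unique median of $S$, as then $\kappa\ge1$.

So assume that $T\subseteq W$ and that some branch at $h$ contains at least half of $S$. Then $n/2\le n-|T|\le|S|\le2k\le n/2$. Hence $S$ and $T$ partition $N$ into two sets of size $2k$, and $h$ is a median of both. We have $k\ge2$, because a set of two agents has more than one median. Since $k-1$ agents in the branch of $u$ are at distance at least $2$ from $h$, we get $\mu=D(N,h)\ge(n-1)+(k-1)\ge n\ge2\lambda$.

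\medskip\noindent{\bf Facility $2$ wins and $m^-(S)=h$.}
Let $s=|S\setminus W|\le k$. Then
\[
\lambda=|S|-2s,\qquad |S|\le n-k+s,\qquad |T|\ge\tfrac{n+1}{2}+k-s .
\]
For $X\in\{S,T\}$, let $\beta_X\le k$ be the largest number of agents of $X$ in a branch at $h$, and let $\gamma_X=|X|-2\beta_X\ge0$. By convexity, $D(X,v)\ge\mu(X)+\gamma_X$ for every $v\ne h$. In a feasible solution some facility is not at $h$, so $\kappa\ge\min\{\gamma_S,\gamma_T\}$.

If $\kappa\ge\gamma_T$, we use $\mu\ge|S|+|T|-2$ and $\gamma_T\ge|T|-2k$ to obtain
\[
2\lambda-\mu-3\kappa\le|S|-4s+2-4|T|+6k\le k+s-n\le0 .
\]
If $\kappa\ge\gamma_S$, we use $\mu(S)\ge|S|+\beta_S-2\ge3\beta_S-2$ and $\mu(T)\ge|T|-1\ge3k-s$. Since $2\lambda=2\gamma_S+4\beta_S-4s$,
\[
2\lambda-\mu-3\kappa\le\beta_S+2-3k\le0 .\qedhere
\]
\end{proof}

\citet{KV} proved that every deterministic strategyproof mechanism has approximation ratio at least $3/2$ on $K_{1,3}$. Together with Theorem~\ref{thm:three} and Theorems~\ref{thm:heavy-sp}--\ref{thm:light}, this gives our first main result.

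\begin{theorem}\label{thm:trees}
There is a deterministic strategyproof mechanism with approximation ratio at most $3/2$ on all trees, and no deterministic strategyproof mechanism has a smaller ratio on this class.
\end{theorem}

\section{A bound below 2 for general graphs}
Now let the graph be any connected graph, and let $n\ge4$. A node $v$ \emph{covers} the set $C(v)$ of agents within distance $1$ of it. Let $p=\max_v|C(v)|$ and $q=n-p$.

In the analysis, $v_1$ and $v_2$ are medians of $S$ and $T$. The \emph{slack} of facility $j$ is $\sigma_j=2\mu(N_j)-D(N_j,z_j)$, and the total slack $\sigma=\sigma_1+\sigma_2$ is an integer. Since $\mu=\lambda+\sigma$, for $\sigma>0$ we have
\begin{equation}\label{eq:ratio}
\frac{\SC}{\SC^*}\le1+\frac{\lambda}{\lambda+\sigma}.
\end{equation}

If facility $j$ is placed at the best node of a domain, we may bound $\sigma_j$ from below by \emph{testing} any node $z$ of that domain. A supporter $i$ then \emph{contributes} $2d(i,v_j)-d(i,z)$. If $z$ is $v_j$ or a neighbor of it, each contribution is at least $d(i,v_j)-1$. So the facility loses at most $|N_j|$, and
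\begin{equation}\label{eq:nbr}
\sigma_j\ge\mu(N_j)-|N_j|\ge-1 .
\end{equation}
The first bound improves by $2$ if $z$ is strictly closer than $v_j$ to some supporter.

We give three constructions. Their guarantees are useful for small $n$, for large $q$, and for small $q$, respectively.

\subsection{One unit of slack}
\begin{lemma}\label{lem:small}
There is a strategyproof mechanism with $\sigma\ge1$ and $\lambda\le2n$ for all reports.
\end{lemma}
\begin{proof}
{\bf Case 1: some agent $h$ covers $N$.}
Place at $h$ the lowest-numbered facility that $h$ approves, and let $X$ be its set of supporters. Place the other facility, with supporters $Y$, at $m_{N\setminus\{h\}}(Y)$. Agent $h$ gets the smallest cost possible for her preference, and the others cannot gain by Lemma~\ref{lem:mono}.

The first facility has no loss and slack $|X|-1$. If $Y\subseteq\{h\}$, then $X=N$, $\lambda\le1$ and $\sigma\ge n-2$. Otherwise, testing an agent of $Y\setminus\{h\}$ shows that the second facility costs at most $2(|Y|-1)$. So it loses at most $|Y|$ and has non-negative slack, and we are done unless $X=\{h\}$. In that case $|Y|\ge3$, and the second facility has positive slack: if $h\in Y$, it costs at most $2|Y|-3$; if $\mu(Y)\ge|Y|$, its slack is at least $2$; and otherwise a median of $Y$ lies in $Y\subseteq N\setminus\{h\}$, so it has no loss.

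\medskip\noindent{\bf Case 2: no agent covers $N$.}
Let $h$ be an agent that minimizes $D(N,\cdot)$ among the agents, with ties broken in favor of larger $|C(h)|$. Let $I\ni h$ be a maximal independent set of the subgraph induced by $N$; then $|I|\ge2$. Extend $I$ to a maximal independent set $A$ of the whole graph, so that $A\cap N=I$, and run \textsc{Split}$(A,V\setminus A)$. Every node has a neighbor in the other class, so \eqref{eq:nbr} holds and $\lambda\le2n$.

\emph{Suppose $|T|\ge2$.} Then $\sigma_2\ge\mu(T)-|T|+2\ge1$: either $v_2\notin A$ and $\sigma_2=\mu(T)$, or we can test a neighbor of $v_2$ that is closer to some supporter. So $\sigma\le0$ would force $\sigma_1=-1$ and $\sigma_2=1$. These imply $v_1\in S\subseteq C(v_1)$ and $v_2\in T\subseteq C(v_2)$. Testing an agent of $S\cap I$ would give $\sigma_1\ge0$, so $I\subseteq T\subseteq C(v_2)$. As $I$ is independent and $|I|\ge2$, we get $v_2\notin I$. Hence $v_2\notin A$, $|T|\ge3$ and $\sigma_2=\mu(T)\ge2$, a contradiction.

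\emph{Suppose $S=N$.} By the triangle inequality,
\[
D(N,h)\le\frac1n\sum_{i\in N}D(N,i)\le\frac{2(n-1)}{n}\,\mu(N).
\]
So $\sigma_1\ge2\mu(N)/n>1$. By integrality $\sigma_1\ge2$, and hence $\sigma\ge1$.

\emph{It remains to consider $T=\{w\}$ and $S=N\setminus\{w\}$.} Here $\sigma_2=0$ if $w\notin I$, and $\sigma_2=-1$ if $w\in I$. If $v_1\in A$, then $\sigma_1=\mu(S)\ge2$. So let $v_1\notin A$.
\begin{itemize}
\item \emph{$v_1$ is adjacent to some $y\in I\setminus\{w\}$.} Testing $y$ gives $\sigma_1\ge\mu(S)-|S|+2$. This suffices unless $w\in I$ and $\mu(S)=|S|-1$, so assume both. Then $v_1\in S=C(v_1)$. Let $k=d(w,v_1)$. Since $d(w,y)\ge2$, we have $D(N,w)\ge k+|S|>D(N,v_1)$, so $h\ne w$. Thus $h$ is adjacent to $v_1$ but not to $w$, and
\[
D(S,h)=D(N,h)-d(w,h)\le D(N,v_1)-(k-1)=\mu(S)+1 .
\]
Equality would imply $D(N,h)=D(N,v_1)$. The tie-breaking rule would then give $C(h)=S$, and so $D(S,h)=\mu(S)$, a contradiction. Hence $D(S,h)=\mu(S)$ and $\sigma_1=\mu(S)\ge2$.

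\item \emph{$v_1$ is an agent with no neighbor in $I\setminus\{w\}$.} By maximality of $I$, the node $v_1$ is adjacent to $w$. So $D(S,h)\le D(N,v_1)=\mu(S)+1$. The agents of $I\setminus\{w\}$ are at distance at least $2$ from $v_1$, so $\mu(S)\ge|S|\ge3$ and $\sigma_1\ge2$.

\item \emph{$v_1$ is an empty node with no neighbor in $I\setminus\{w\}$.} Then $\sigma_1\ge\mu(S)-|S|\ge|I\setminus\{w\}|\ge1$, and we are done unless $\mu(S)=|S|+1$. In that case $I=\{w,y\}$ with $d(y,v_1)=2$, and each of the other $|S|-1$ agents is adjacent to $v_1$ and to one of $w,y$. They are not all adjacent to $y$, since $D(S,y)\ge\mu(S)$. Hence $d(w,v_1)\le2$, and $D(S,w)+D(S,y)\le4(|S|-1)+d(w,y)\le4|S|$. Testing the better of $w$ and $y$ gives $\sigma_1\ge2$.\qedhere
\end{itemize}
\end{proof}

\subsection{When no node covers most agents}
Choose a set $R$ of at most two nodes, the \emph{roots}, that together cover as many agents as possible. Subject to this, let $R$ be as small as possible. Let $A$ and $B$ be the sets of nodes at even and odd distance from $R$. Every node has a neighbor in the other class. For a root this holds because a root adjacent only to the other root could be dropped.

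\begin{lemma}\label{lem:roots}
\textsc{Split}$(A,B)$ satisfies $\lambda\le|S|+|T|$ and $\sigma\ge(|S|+|T|-p-8)/3$.
\end{lemma}
\begin{proof}
The bound on $\lambda$ holds since each domain contains every node or a neighbor of it. Call a supporter of facility $j$ \emph{far} if her distance from $v_j$ is at least $2$, and let $f_j$ be the number of far supporters. Testing $v_2$ or a neighbor gives $\sigma_2\ge f_2-1$. Let $U$ be the set of agents not covered by $R$. Comparing $R$ with $\{v_1,v_2\}$ shows that $|U|\le f_1+f_2$.

We claim that we can test a node of $A$, or a weighted average of two, so that every $i\in S$ contributes at least
\begin{equation}\label{eq:contr}
\tfrac13+\tfrac23\,\one{i\text{ is far}}-\tfrac23\,\one{i\in U},
\end{equation}
except that an agent at $v_1$ may contribute up to $5/3$ less. Write $\delta=d(i,v_1)$.
\begin{itemize}
\item If $v_1\in A$, test $v_1$. The contribution is $\delta$.
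\item If $v_1$ is adjacent to a root $x$ and within distance $2$ of another root $y$, test $x$ with weight $2/3$ and $y$ with weight $1/3$. We have $d(i,x)\le\delta+1$ and $d(i,y)\le\delta+2$, so the contribution is at least $\delta-4/3$. It is at least $(5\delta-4)/3$ if $x$ covers $i$, and at least $(4\delta-3)/3$ if $y$ covers $i$. These bounds give the claim for $\delta=0$, $\delta=1$ and $\delta\ge2$.
\item Otherwise, test a neighbor $z$ of $v_1$ that is closer to $R$. The contribution is at least $\delta-1$, which suffices unless $\delta=1$ and $i\notin U$. In that case a root covering $i$ is within distance $2$ of $v_1$. As $v_1\in B$, it follows that $v_1$ is adjacent to $R$, so $z$ is a root. Since the previous case does not apply, $z$ is the root that covers $i$. Hence $i$ contributes at least $1$.
\end{itemize}
Summing \eqref{eq:contr} gives $\sigma_1\ge(|S|+2f_1-2|U|-5)/3\ge(|S|-2f_2-5)/3$. Therefore $\sigma\ge(|S|+f_2-8)/3$. Finally, $f_2\ge|T|-p$, because $v_2$ covers at most $p$ agents.
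\end{proof}

\subsection{When one node covers most agents}
Let $h$ be a node with $|C(h)|=p$, write $C=C(h)$, and let $u$ be any neighbor of $h$. The \emph{level} of a node is its distance from $h$. Agents outside $C$ are called \emph{outsiders}.

\begin{mechanism}[\textsc{Hub-Vote}]
Let $B$ consist of $u$ and all nodes of odd level at least $3$. Run \textsc{Vote} on $h$ and $u$ with $A=V\setminus B$, $g=m_B$, $W=\{i\in C:d(i,u)>d(i,h)\}$ and $\theta=p/2$.
\end{mechanism}

The output is feasible because $A$ and $B$ are disjoint. Every agent of $W$ is strictly closer to $h$ than to any node of $B$, so the mechanism is strategyproof by Lemma~\ref{lem:vote}.

\begin{lemma}\label{lem:hub}
If $p\ge2q$, then \textsc{Hub-Vote} satisfies $\lambda\le2n+2q+1$ and $\sigma\ge(n-5q-7)/2$.
\end{lemma}
\begin{proof}
Let $a=|S\cap C|$ and $b=|T\cap C|$, so that $a+b\ge p$.

Consider first facility $1$ at $m_A(S)$. Every node of $B$ has a neighbor in $A$, so the facility loses at most $n$ and \eqref{eq:nbr} holds. We also have
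\begin{equation}\label{eq:a}
\sigma_1\ge a-1-\one{v_1=u}.
\end{equation}
Indeed, if $v_1\in A$, the slack is $\mu(S)\ge a-1$. If $v_1\in B\setminus\{u\}$, test a neighbor in $A$; if $v_1=u$, test $h$. In both cases, agents of $C$ contribute at least $1$ and outsiders at least $0$, except that an agent at $v_1$ may contribute $-1$. That agent belongs to $C$ only if $v_1=u$.

\medskip\noindent{\bf Facility $2$ does not win.}
If $v_2$ has level at least $3$, then it or a neighbor belongs to $B$. So facility $2$ loses at most $n$, and $\sigma_2\ge b-1$.

Otherwise $d(u,v_2)\le3$, and we test $u$. Agents of $C\setminus W$ are within distance $1$ of $u$ and contribute at least $1$. Agents of $W$ are within distance $2$ and contribute at least $0$. Outsiders contribute at least $-2$. An agent at $v_2$ may contribute up to $2$ less than these amounts. The distance of an agent of $C$ grows by at most $1$, or $2$ if she is at $v_2$, and that of an outsider by at most $3$. So the facility loses at most $n+2q+1$.

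In either case $\sigma_2\ge b-|T\cap W|-2q-2$. With \eqref{eq:a} and $|T\cap W|\le(p-1)/2$, we obtain $\sigma\ge(p+1)/2-2q-4=(n-5q-7)/2$.

\medskip\noindent{\bf Facility $2$ wins.}
Now $z_2=h$ and $b\ge p/2\ge q$. Let $k=d(h,v_2)$. If $k\le2$, agents of $C$ contribute at least $1$ and outsiders at least $-1$, except that an agent at $v_2$ may contribute up to $2$ less. If $k\ge3$, agents of $C$ contribute at least $2k-3\ge k$ and outsiders at least $-k$. In either case $\sigma_2\ge b-q-2$. Facility $2$ loses at most $q+1$ if $k\le1$, and at most $kq-(k-2)b\le2q$ if $k\ge2$.

If facility $1$ stays at $m_A(S)$, then $\sigma_1\ge-1$. If it moves to $u$ and $v_1=u$, then $\sigma_1\ge0$. Otherwise the move costs at most $|S|\le a+q$, and \eqref{eq:a} gives $\sigma_1\ge-q-1$. In all cases facility $1$ loses at most $2n$, and $\sigma\ge p/2-2q-3>(n-5q-7)/2$.
\end{proof}

We can now combine the three constructions.

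\begin{theorem}\label{thm:general}
There is a deterministic strategyproof mechanism whose approximation ratio on every connected graph is at most $1.99$, and at most $43/22+O(1/n)$.
\end{theorem}
\begin{proof}
We select a mechanism using only $n$ and $q$, which are public. For $n\le3$ we use Theorem~\ref{thm:three}. For $n\ge4$, by \eqref{eq:ratio}, the first bound follows from $\sigma>0$ and $\lambda\le99\sigma$.
\begin{itemize}
\item If $4\le n\le49$, use Lemma~\ref{lem:small}. Then $\sigma\ge1$ and $\lambda\le98$.
\item If $n\ge50$ and $q>\max\{8,n/7\}$, use Lemma~\ref{lem:roots}, and let $M=|S|+|T|\ge n$. Since $M-p\ge q\ge9$ and $\sigma$ is an integer, $\sigma\ge1$. Since $p\le6M/7$, we have $\sigma\ge(M-56)/21$. Hence $\lambda\le M\le21\sigma+56\le77\sigma$.
\item If $n\ge50$ and $q\le\max\{8,n/7\}$, use Lemma~\ref{lem:hub}; note that $p\ge2q$. If $q\le8$, then $\sigma\ge(n-47)/2$ and $\lambda\le2n+17\le99\sigma$. If $q\le n/7$, then $\sigma\ge n/7-7/2>3$ and $\lambda\le16n/7+1\le16\sigma+57\le99\sigma$.
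\end{itemize}
For $n\ge57$, these estimates give $\sigma\ge(n-56)/21$ and $\lambda\le21\sigma+57$. So $\lambda/\sigma\le21+O(1/n)$, and the second bound follows from \eqref{eq:ratio}.
\end{proof}

\section{Conclusion and open problems}
The optimal ratio of deterministic strategyproof mechanisms for the social cost is exactly $3/2$ on trees, and lies between $3/2$ and $1.99$ on connected graphs. The main open question is whether $3/2$ can be achieved on all graphs; we have neither proved nor refuted this. Our mechanisms for trees use the fact that a new supporter pulls the median along the unique path towards her, which has no direct analogue in the presence of cycles. The lower bound of $3/2$ uses a graph with only four nodes, so it would also be interesting to find the optimal ratio on trees as the number of agents grows.

\end{document}
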